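\documentclass[11pt]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\PF}{\mathrm{PF}_\infty}
\newcommand{\half}{\tfrac12}

\begin{document}

\title[A short proof of Karp's conjecture]{A short proof of Karp's conjecture on\\ Toeplitz determinants of rising factorial series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karp conjectured that certain polynomials attached to a P\'olya frequency sequence have only negative zeros. Zweiman recently proved this for positive sequences, with bounds on the position and spacing of the zeros. We give a shorter, self-contained proof of the full theorem, based on three elementary forms of Rolle's theorem.
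\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Write $(x)_k=x(x+1)\cdots(x+k-1)$, with $(x)_0=1$. A real sequence $(a_k)_{k\ge0}$ determines a formal \emph{rising factorial series}
\[
f(x;z)=\sum_{k\ge0}a_k\,(x)_k\,\frac{z^k}{k!}.
\]
Tur\'an-type inequalities in the parameter $x$ were obtained for the Kummer function in \cite{BGR} and for log-concave sequences $(a_k)$ in \cite{KS}. They led Karp \cite{Ka12} to expand the $2\times2$ Toeplitz determinant $f(x;z)^2-f(x+1;z)f(x-1;z)$ in powers of $z$. The coefficient of $z^n/n!$ is
\begin{equation}\label{eq:Pn}
P_n(x)=\sum_{k=0}^n\binom nk a_ka_{n-k}\Bigl[(x)_k(x)_{n-k}-(x+1)_k(x-1)_{n-k}\Bigr].
\end{equation}
For strictly log-concave positive sequences this polynomial has positive coefficients \cite[Theorem~1]{Ka12}. Karp expected more under the following stronger condition.

\begin{definition}
A nonzero sequence $(a_0,\dots,a_n)$, padded with zeros on both sides, is a \emph{P\'olya frequency sequence} ($\PF$) if the matrix $(a_{j-i})_{i,j\ge0}$ has no negative minor. By \cite{ASW}, this happens exactly when every $a_k$ is nonnegative and $\sum_k a_kz^k$ is real-rooted.
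\end{definition}

\begin{conjecture}[{Karp \cite[Conjecture~3]{Ka12}}]\label{conj:karp}
For $n\ge3$, the polynomial $P_n$ of a $\PF$ sequence $(a_0,\dots,a_n)$ vanishes only on the negative real axis.
\end{conjecture}

Zweiman proved the conjecture for positive sequences, in the following sharper form.

\begin{theorem}[{Zweiman \cite[Theorem~1.3]{Zw}}]\label{thm:main}
Suppose that $p(z)=\sum_{k=0}^na_kz^k$ is real-rooted, with $n\ge2$ and all $a_k>0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The degree of $P_n$ is $n-2$, and its leading coefficient is positive.
\item With the polynomial $R$ of \eqref{eq:R},
\[
P_n(x)=a_0a_n\,2^{n-2}\,(x+1)_{\lceil n/2\rceil-1}\,R(x).
\]
The degree of $R$ is $\lfloor n/2\rfloor-1$ and its leading coefficient is positive. Its roots are real and simple, they belong to $\bigl(-\lfloor n/2\rfloor+\half,\,0\bigr)$, and any two of them differ by more than $1$.
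\item Every root of $P_n$ belongs to the real interval $\bigl[-\frac{n-1}2,0\bigr)$, and $P_n\bigl(-\frac{n-1}2\bigr)=0$ exactly when $n$ is odd.
\end{enumerate}
\end{theorem}

If $a_0a_n=0$ and $P_n\not\equiv0$, the roots remain real and nonpositive, but the origin may be one of them; see Proposition~\ref{prop:degenerate}.

The only proof of Theorem~\ref{thm:main} that we know in the literature is the one in \cite{Zw}. It applies the strict Hadamard product theorem of Garloff and Wagner \cite{GW} twice, to show that $\sum_k\binom nka_ka_{n-k}z^k$ has simple negative roots. These are sorted into reciprocal pairs, the root $-1$ is treated according to the parity of $n$, and the pairs are assembled into a polynomial $g$. (Simplicity matters here, since a multiple root at $-1$ would lower the degree of $g$.) Vandermonde summation then expresses $R$ in terms of $g'$. Finally, the roots of $R$ are located through a recurrence with variable coefficients and an interlacing argument.

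We retain from \cite{Zw} the polynomial $g$, the formula for $R$, and the idea of inducting over the linear factors of $g'$. Two observations shorten the proof.
\begin{enumerate}[label=(\roman*)]
\item Up to a positive constant, $g(t)$ is the middle coefficient in $w$ of a product
\[
\prod_{i=1}^n\bigl(w^2+\lambda_iw+\lambda_i^2t\bigr),\qquad\lambda_i>0.
\]
Its degree can be read off, and the Gauss--Lucas theorem shows that its roots are real. We therefore need no theorem on Hadamard products, no simplicity of the roots of $g$, no pairing of roots and no parity argument.
\item After division by two gamma functions, $R$ is a linear combination of translates of one fixed function. The inductive step becomes Rolle's theorem for the difference $F(x)-cF(x+1)$, which takes the place of the recurrence and the interlacing argument.
\end{enumerate}
No result of \cite{Zw} is assumed. The only facts that the proof quotes are the Gauss--Lucas theorem and the basic properties of the gamma and beta functions.

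Both observations have precedents. Locating zeros in sectors is a classical approach to composition theorems of Malo--Schur type; see de Bruijn \cite{dB}. The expansion behind (i) is a form of the identity for products of two elementary symmetric functions used by Br\"and\'en \cite[\S2]{Br}. The effect of difference operators as in (ii) on polynomials with well-separated roots was studied by Fisk \cite{Fisk} and by Br\"and\'en, Krasikov and Shapiro \cite{BKS}.

\subsection*{Organization}
The tools are collected in Section~\ref{sec:prelim}, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. Section~\ref{sec:remarks} deals with the case $a_0a_n=0$ and comments on the hypothesis.

\section{Preliminaries}\label{sec:prelim}

\subsection{Rising factorials}
Collecting alternate factors gives the duplication formula
\begin{equation}\label{eq:dup}
(2y)_N=2^N\,(y)_{\lceil N/2\rceil}\,\bigl(y+\half\bigr)_{\lfloor N/2\rfloor}.
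\end{equation}
For $u,v>0$, let $\mu_{u,v}$ be the probability measure on $(0,1)$ with density proportional to $s^{u-1}(1-s)^{v-1}$. Euler's beta integral says that
\begin{equation}\label{eq:beta}
\int_0^1s^k(1-s)^l\,d\mu_{u,v}(s)=\frac{(u)_k\,(v)_l}{(u+v)_{k+l}}.
\end{equation}
Recall also that $\Gamma(y+k)=(y)_k\Gamma(y)$, and that $1/\Gamma$ is an entire function whose zeros are $0,-1,-2,\dots$; see \cite[Ch.~1]{AAR}.

\subsection{Three forms of Rolle's theorem}
These facts are standard, and their proofs are short enough to include. We write $D=d/dw$.

\begin{lemma}[Hermite--Poulain]\label{lem:HP}
If a real polynomial $p$ has only negative roots and $n\ge1$, then $p(D)w^n$ is real-rooted.
\end{lemma}

\begin{proof}
Apply the factors $D+c$ of $p(D)$, where $c>0$, one at a time. If $q$ has degree $n$ and real roots $w_1,\dots,w_n$, then $q'+cq$ has degree $n$. It has no nonreal root, because $q'(w)/q(w)=\sum_i(w-w_i)^{-1}$ is nonreal for nonreal $w$.
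\end{proof}

\begin{lemma}[Gauss--Lucas]\label{lem:GL}
If the roots of a complex polynomial $W$ lie in a convex set not containing $0$, then the coefficient of $w^k$ in $W$ is nonzero for $0\le k\le\deg W$.
\end{lemma}

\begin{proof}
The Gauss--Lucas theorem states that the critical points of a nonconstant polynomial lie in the convex hull of its roots. Hence the roots of $W^{(k)}$ lie in the given set, and $W^{(k)}(0)\ne0$.
\end{proof}

\begin{lemma}[Rolle's theorem for differences]\label{lem:rolle}
Let $\alpha<\beta$ be consecutive zeros of a continuous function $F\colon\mathbb R\to\mathbb R$, with $\beta-\alpha>1$. For every $c>0$, the function $F(x)-cF(x+1)$ has a zero in $(\alpha,\beta-1)$.
\end{lemma}

\begin{proof}
Its values at the endpoints are $-cF(\alpha+1)$ and $F(\beta-1)$. They have opposite signs, since $\alpha+1$ and $\beta-1$ both lie in $(\alpha,\beta)$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

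Fix $p$ as in Theorem~\ref{thm:main}; its roots are negative because its coefficients are positive. Put $m=\lfloor n/2\rfloor$ and $d=m-1$.

\subsection{The polynomial \texorpdfstring{$g$}{g}}

\begin{lemma}\label{lem:g}
There is a polynomial $g(t)=\sum_{j=0}^mg_jt^j$, with $g_0,\dots,g_m>0$ and only negative roots, such that
\begin{equation}\label{eq:g}
\sum_{k=0}^n\binom nka_ka_{n-k}\,s^k(1-s)^{n-k}=a_0a_n\,g\bigl(s(1-s)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The polynomial $p(D)w^n=\sum_k\frac{n!}{(n-k)!}a_kw^{n-k}$ has positive coefficients, so by Lemma~\ref{lem:HP} its roots are negative numbers $-\lambda_1,\dots,-\lambda_n$. In homogeneous form,
\[
\sum_{k=0}^n\frac{n!}{(n-k)!}\,a_k\,s^kw^{n-k}=a_0\prod_{i=1}^n(w+\lambda_is).
\]
Multiply this by the same identity with $1-s$ in place of $s$, and extract the coefficient of $w^n$. On the left we get $n!$ times the left side of \eqref{eq:g}. On the right,
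\[
(w+\lambda_is)\bigl(w+\lambda_i(1-s)\bigr)=w^2+\lambda_iw+\lambda_i^2\,s(1-s).
\]
Thus \eqref{eq:g} holds with
\begin{equation}\label{eq:product}
g(t)=\frac{a_0}{n!\,a_n}\,[w^n]\prod_{i=1}^n\bigl(w^2+\lambda_iw+\lambda_i^2t\bigr).
\end{equation}
A term $w^nt^j$ arises by taking $\lambda_i^2t$ from $j$ factors, $w^2$ from $j$ others, and $\lambda_iw$ from the rest. So $g_j>0$ if $2j\le n$, and $g_j=0$ otherwise. In particular $g(t)>0$ for $t\ge0$.

Now let $t$ be nonreal, and solve $t=s(1-s)$. Then $s$ is nonreal, so $s$ and $1-s$ are linearly independent over $\mathbb R$. The roots $-\lambda_is$ and $-\lambda_i(1-s)$ of the product in \eqref{eq:product} therefore lie in an open half-plane with $0$ on its boundary. Lemma~\ref{lem:GL} gives $g(t)\ne0$.
\end{proof}

With $s=z/(z+1)$, identity \eqref{eq:g} reads $\sum_k\binom nka_ka_{n-k}z^k=a_0a_n\sum_jg_jz^j(z+1)^{n-2j}$, so the $g_j$ are the same numbers as in \cite{Zw}.

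\subsection{The formula for \texorpdfstring{$P_n$}{Pn}}
Let $x>1$. Integrate \eqref{eq:g} against $\mu_{x,x}-\mu_{x+1,x-1}$. By \eqref{eq:beta} and \eqref{eq:Pn},
\[
\frac{P_n(x)}{(2x)_n}=a_0a_n\sum_{j=1}^mg_j\,\frac{(x)_j^2-(x+1)_j(x-1)_j}{(2x)_{2j}}.
\]
In the $j$th fraction the numerator is
\[
(x)_j(x)_{j-1}\Bigl[x+j-1-\frac{(x+j)(x-1)}x\Bigr]=\frac jx\,(x)_j(x)_{j-1},
\]
and by \eqref{eq:dup} the denominator is $4^j(x)_j\,(x+\half)\,(x+\frac32)_{j-1}$. Again by \eqref{eq:dup},
\[
(2x)_n=2^n\,x\,(x+1)_{\lceil n/2\rceil-1}\,\bigl(x+\half\bigr)\bigl(x+\tfrac32\bigr)_d.
\]
Cancelling common factors and putting $r=j-1$, we obtain Zweiman's formula
\begin{equation}\label{eq:R}
\begin{gathered}
P_n(x)=a_0a_n\,2^{n-2}\,(x+1)_{\lceil n/2\rceil-1}\,R(x),\\
R(x)=\sum_{r=0}^d\frac{(r+1)\,g_{r+1}}{4^r}\,(x)_r\,\bigl(x+r+\tfrac32\bigr)_{d-r}.
\end{gathered}
\end{equation}
Being an identity between polynomials, it holds for all $x$.

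\subsection{The roots of \texorpdfstring{$R$}{R}}
For any real polynomial $h(t)=\sum_{r=0}^kh_rt^r$ of degree $k$, put
\[
R_h(x)=\sum_{r=0}^kh_r\,(x)_r\,\bigl(x+r+\tfrac32\bigr)_{k-r}.
\]

\begin{lemma}\label{lem:roots}
If $h$ has only negative roots, then $R_h$ has degree $k$, leading coefficient $h(1)$, and $k$ roots in $(-k-\half,0)$, any two of which differ by more than $1$.
\end{lemma}

\begin{proof}
The coefficient of $x^k$ in $R_h$ is $\sum_rh_r=h(1)\ne0$. To find the roots, consider the entire function
\[
F_h(x)=\frac{R_h(x)}{\Gamma(1-x)\,\Gamma(x+k+\frac32)}
=\sum_{r}\frac{(-1)^r\,h_r}{\Gamma(1-x-r)\,\Gamma(x+r+\frac32)}.
\]
The second equality holds term by term, as $\Gamma(1-x)=(-1)^r(x)_r\,\Gamma(1-x-r)$. The denominators on the right depend only on $x+r$, so
\begin{equation}\label{eq:shift}
F_{(1+ct)h}(x)=F_h(x)-cF_h(x+1)\qquad(c>0).
\end{equation}

The lemma is trivial for $k=0$, and it suffices to pass from $h$ to $(1+ct)h$ with $c>0$. If the lemma holds for $h$, then the zeros of $F_h$ in $[-k-\frac32,1]$ are the two endpoints and the $k$ roots of $R_h$. These $k+2$ points are more than $1$ apart. By \eqref{eq:shift} and Lemma~\ref{lem:rolle}, each consecutive pair $\alpha<\beta$ of them yields a zero of $F_{(1+ct)h}$ in $(\alpha,\beta-1)$. The $k+1$ zeros so obtained are again more than $1$ apart, and they lie in $(-k-\frac32,0)$. The reciprocal gamma factors do not vanish there, so these zeros are roots of $R_{(1+ct)h}$.
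\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:g} and Rolle's theorem, $h(t)=g'(t/4)$ has degree $d$, positive coefficients and only negative roots. Formula \eqref{eq:R} says that $R=R_h$, so Lemma~\ref{lem:roots} gives (b). Adding degrees in \eqref{eq:R} gives (a).

The roots of $R$ are negative and exceed $-m+\half\ge-\frac{n-1}2$. The remaining roots of $P_n$ are the numbers $-i$ with $1\le i\le\lceil n/2\rceil-1$. Since $\lceil n/2\rceil-1\le\frac{n-1}2$, with equality exactly for odd $n$, this proves (c).
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Sequences with $a_0a_n=0$ are reached by a limit, as in \cite[\S4]{Zw}. We include the argument for completeness.

\begin{proposition}[Zweiman]\label{prop:degenerate}
Let $(a_0,\dots,a_n)$ be any $\PF$ sequence with $n\ge2$. Unless $P_n\equiv0$, its degree is $n-2$ and its roots belong to the real interval $[-\frac{n-1}2,0]$. Furthermore, $P_n(0)=0$ exactly when $a_1a_{n-1}=a_0a_n$.
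\end{proposition}

\begin{proof}
In $p(z)=\sum_ka_kz^k$, replace each factor $z$ by $z+\delta$, and multiply by $(1+\delta z)^{n-\deg p}$. For $\delta>0$, Theorem~\ref{thm:main} applies to the result. Letting $\delta\to0$ shows that $P_n$ is a coefficientwise limit of polynomials $\kappa\prod_{i=1}^{n-2}(x-x_i)$ with $\kappa\ge0$ and $x_i\in[-\frac{n-1}2,0]$. By compactness of the interval, $P_n$ has this form too. At $x=0$ only the terms $k=n-1$ and $k=n$ of \eqref{eq:Pn} survive, and they give Karp's formula $P_n(0)=n!\,(a_1a_{n-1}-a_0a_n)$.
\end{proof}

For example, $n=4$ and $p(z)=z^2$ give $P_4(x)=12x(x+1)$. So Conjecture~\ref{conj:karp} does need the proviso $a_1a_{n-1}\ne a_0a_n$, as observed in \cite{Zw}.

Finally, the real-rootedness of $p$ was used only in the first sentence of the proof of Lemma~\ref{lem:g}. Theorem~\ref{thm:main} therefore holds for every positive sequence for which $p(D)w^n$ is real-rooted. This is a weaker hypothesis. For $a_k=1/k!$, which corresponds to the Kummer function $f(x;z)={}_1F_1(x;1;z)$, we have $p(D)w^n=(w+1)^n$, whereas the truncated exponential $p$ has nonreal roots.

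\end{document}
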